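\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\Ord}{{\mathrm O}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ent}{{\mathcal H}}
\newcommand{\cnt}{{\mathcal N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Eigenfunction entropy and level compressibility\\ in random-phase ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
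We prove an exact identity between the mean entropy of the eigenvectors and the
number variance of the eigenvalues of any unitary matrix multiplied by
independent random phases. For all such ensembles it gives the relation
$\chi+D_1=1$ between level compressibility and information dimension that was
conjectured by Bogomolny and Giraud. As applications we determine $D_1$ for the
Ruijsenaars--Schneider ensemble, and show that for the random matrices of the
barrier billiard both $D_1$ and the logarithmically averaged compressibility
equal $1/2$.
\end{abstract}

\section{Introduction}

A long-standing question about quantum systems that are neither localised nor
chaotic is how the statistics of their eigenvalues are tied to the shape of
their eigenfunctions. At a metal--insulator transition, and in
pseudo-integrable billiards, the number of levels in a window that holds $L$
levels on average is observed to have variance about $\chi L$, with $0<\chi<1$.
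The eigenvectors, in a basis of $N$ states, are observed to have entropy about
$D_1\log N$, with $0<D_1<1$. Bogomolny and Giraud \cite{BG} conjectured that
the \emph{level compressibility} $\chi$ and the \emph{information dimension}
$D_1$ of a critical ensemble satisfy
\begin{equation}\label{eq:BG}
\chi+D_1=1.
\end{equation}
(In $d$ space dimensions one usually divides the entropy by the logarithm of
the side length, and the relation then reads $\chi+D_1/d=1$.)

We study the random unitary matrices
\begin{equation}
U=DS,\qquad D=\diag(d_1,\ldots,d_N),
\end{equation}
where $N\geq2$, $S$ is an arbitrary unitary matrix, and the $d_m$ are
independent and uniformly distributed on the unit circle. The matrix $S$ may
also be random, provided that it is independent of $D$. This class contains the
Chalker--Coddington model of the quantum Hall transition \cite{CC}, the
Ruijsenaars--Schneider ensembles \cite{BGS09,BGS11}, the quantum
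interval-exchange maps with random phases \cite{GMO,BS}, and the matrices
derived from barrier billiards in \cite{Bog1}.

Let $\lambda_j$ be the eigenvalues of $U$, and $u_j$ its normalised
eigenvectors. The mean entropy is
\begin{equation}
\ent=-\frac1N\,\E\sum_{j=1}^N\sum_{m=1}^N|u_j(m)|^2\log|u_j(m)|^2.
\end{equation}
Let $\cnt(L)$ be the number of eigenvalues in an arc of length $2\pi L/N$. The
law of $U$ is invariant under multiplication by a constant phase, so
$\E\,\cnt(L)=L$. We write $\Sigma^2(L)$ for the variance of $\cnt(L)$, and
$\Sigma_0^2(L)=L(1-L/N)$ for its value for $N$ independent uniform points.

The central result is the following sum rule.

\begin{theorem}\label{thm:sum}
For every $S$, the spectrum of $U$ is almost surely simple, and
\begin{equation}\label{eq:sum}
\ent=\frac1N\,\E\sum_{j\neq k}\log|\lambda_j-\lambda_k|
=\frac{\pi^2}{N^2}\int_0^{N/2}
\frac{\Sigma_0^2(L)-\Sigma^2(L)}{\sin^2(\pi L/N)}\,\rmd L .
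\end{equation}
\end{theorem}

For a sequence of ensembles with $N\to\infty$ put
\begin{equation}
D_1=\lim_{N\to\infty}\frac{\ent}{\log N},\qquad
\bar\chi=\lim_{N\to\infty}\frac1{\log N}\int_1^{N/2}\frac{\Sigma^2(L)}{L}\,
\frac{\rmd L}{L},
\end{equation}
when the limits exist. We say that the sequence \emph{has compressibility}
$\chi$ if $\Sigma^2(L)/L\to\chi$ whenever $L\to\infty$ and $N/L\to\infty$.

\begin{corollary}\label{cor:BG}
For every $S$,
\begin{equation}\label{eq:cor}
\ent+\int_1^{N/2}\frac{\Sigma^2(L)}{L^2}\,\rmd L=\log N+\Ord(1),
\end{equation}
with an absolute implied constant. Hence $D_1$ exists if and only if $\bar\chi$
exists, and then $\bar\chi+D_1=1$. If the sequence has compressibility $\chi$,
then $D_1$ exists and \eqref{eq:BG} holds.
\end{corollary}

This proves the conjecture for all random-phase ensembles, with no assumption
of criticality or scale invariance. All the scales $1\leq L\leq N/2$ must enter
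the statement: remark \ref{rem:blocks} shows that \eqref{eq:BG} can fail if
$\chi$ is defined by letting $N\to\infty$ at fixed $L$ first. The conjecture was
also made for Hermitian ensembles, such as power-law banded matrices and the
Anderson model, and our proof does not cover those.

The sum rule can be read in either direction. For the Ruijsenaars--Schneider
ensemble, defined in section \ref{sec:RS}, the law of the eigenvalues is known,
and we deduce the entropy.

\begin{proposition}\label{prop:RS}
For the Ruijsenaars--Schneider ensemble with Liouville measure and coupling
$0<a<1$,
\begin{equation}
\ent=(2a-a^2)\log N+\Ord_a(1).
\end{equation}
In particular $D_1=2a-a^2$.
\end{proposition}

For the barrier billiard ensemble, defined in section \ref{sec:barrier}, the
law of the eigenvalues is not known. There we compute the entropy directly, and
deduce the compressibility.

\begin{theorem}\label{thm:barrier}
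For the barrier billiard ensemble,
\begin{equation}
\ent=\tfrac12\log N+\Ord(\log\log N).
\end{equation}
In particular $D_1=\bar\chi=\frac12$.
\end{theorem}

The search for a relation between spectral rigidity and multifractality goes
back at least to Chalker, Kravtsov and Lerner \cite{CKL}, who expressed $\chi$
through the correlation dimension of the eigenfunctions. Their formula was
later found to hold only approximately, for weak multifractality; see the
review \cite{EM}. Relation \eqref{eq:BG} was proposed in \cite{BG} on the basis
of numerical data and of perturbation theory at weak and strong coupling. We
know of no earlier proof of it for a critical ensemble.

Barrier billiards are among the simplest systems with intermediate statistics
\cite{BGeS}. The value $\chi=1/2$ was obtained for them by Wiersig \cite{Wie}
and Giraud \cite{Gir} from periodic orbits, and for the matrix ensemble by
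Bogomolny \cite{Bog2}. These calculations rest on the diagonal approximation,
which theorem \ref{thm:barrier} does not use. Our theorem concerns the
random-phase ensemble, not a fixed billiard, and it identifies the logarithmic
average of $\Sigma^2(L)/L$ without proving that this ratio converges.

We share a rank-one viewpoint with the work of Keating, Marklof and Winn on
\v{S}eba billiards \cite{KMW}. In the presence of a point scatterer an
eigenfunction is a Green function, whose coefficients are dictated by the
distances between levels. They used this to show that a close pair of levels
forces an eigenfunction to localise. We treat each of the $N$ phases $d_m$ as a
point scatterer and average over its strength. A link between close levels
and localisation then appears as the first equality in \eqref{eq:sum}. The
tools are classical: the eigenvector--eigenvalue identity \cite{DPTZ}, spectral
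averaging \cite{SW}, and Minami's determinant method \cite{Min}. In section
\ref{sec:barrier} we also use size-biasing, in the manner of the theory of
multiplicative cascades \cite{KP}.

\section{Realisation of the phases as point scatterers}\label{sec:point}

By conditioning, we may assume that $S$ is deterministic in sections
\ref{sec:point} and \ref{sec:sum}. We write $\sigma$ for normalised Lebesgue
measure on the unit circle. Implied constants in $\Ord$ and $\ll$ are absolute
unless indicated.

Fix a site $m$. Changing $d_m$ alters only row $m$ of $U$, so it is a rank-one
perturbation. Let $U_m$ be $U$ with row and column $m$ deleted. This matrix
does not depend on $d_m$, and $\|U_m\|\leq1$. Put
\begin{equation}
P(z)=\det(z-U),\qquad P_m(z)=\det(z-U_m).
\end{equation}
By Cramer's rule and the spectral theorem, the Green function at $m$ is
\begin{equation}
\big((z-U)^{-1}\big)_{mm}=\frac{P_m(z)}{P(z)}
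=\sum_{j=1}^N\frac{|u_j(m)|^2}{z-\lambda_j}.
\end{equation}
Taking the residue at a simple eigenvalue gives
\begin{equation}\label{eq:weights}
|u_j(m)|^2=\frac{P_m(\lambda_j)}{P'(\lambda_j)} .
\end{equation}

Let $\Prob_m$ be the following probability law. First sample $D$, and then
select an eigenpair $(\lambda,u)=(\lambda_j,u_j)$ with probability
$|u_j(m)|^2$. We call this the law \emph{rooted at $m$}. Its expectation is
\begin{equation}
\E_m X(\lambda,u,D)=\E\sum_{j=1}^N|u_j(m)|^2X(\lambda_j,u_j,D).
\end{equation}
Since $\sum_m|u_j(m)|^2=1$, we have
\begin{equation}\label{eq:unroot}
\sum_{m=1}^N\E_mX=\E\sum_{j=1}^NX(\lambda_j,u_j,D),\qquad
\ent=-\frac1N\sum_{m=1}^N\E_m\log|u(m)|^2 .
\end{equation}

\begin{lemma}\label{lem:average}
Under $\Prob_m$, the variables $\lambda$ and $d_n$, $n\neq m$, are independent
and uniformly distributed on the unit circle.
\end{lemma}

\begin{proof}
The law of $D$ is the same under $\Prob_m$ as under $\Prob$. For $k\geq1$,
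\begin{equation}
\sum_j|u_j(m)|^2\lambda_j^k=(U^k)_{mm}
\end{equation}
is a polynomial in $d_m$ without constant term, because every entry in row $m$
of $U$ has the factor $d_m$. Its average over $d_m$ is therefore zero. So,
given the other phases, all non-constant Fourier coefficients of the law of
$\lambda$ vanish.
\end{proof}

\begin{lemma}\label{lem:jensen}
Let $A$ be a square matrix with $\|A\|\leq1$, and let $\mu_1,\mu_2,\ldots$ be
independent and uniform on the unit circle. Then
\begin{equation}
\int\log|\det(\lambda-A)|\,\rmd\sigma(\lambda)=0,\qquad
\E\log|\det(\diag(\mu)-A)|=0 .
\end{equation}
The $L^1$ norms of both integrands are bounded in terms of the size of $A$.
\end{lemma}

\begin{proof}
The eigenvalues $z$ of $A$ satisfy $|z|\leq1$. For such $z$ the function
$\log|\lambda-z|$ has mean zero and is at most $\log2$. This proves the claims
about the first integrand. For the second, replace $\mu$ by $\lambda\mu$, which
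does not change its law, and apply the first part to $\diag(\mu)^{-1}A$.
\end{proof}

\section{The sum rule}\label{sec:sum}

\subsection{Bounds for the number variance}

We first show that the levels of $U$ cannot cluster much more than independent
points do. Let
\begin{equation}
k_r(\lambda)=\frac{1-r^2}{|1-r\lambda|^2}=\sum_{n\in\mathbb Z}r^{|n|}\lambda^n,
\qquad 0<r<1,
\end{equation}
be the Poisson kernel. The following is a unitary version of Minami's estimate.

\begin{proposition}\label{prop:minami}
For every $S$ and $r$,
\begin{equation}\label{eq:minami}
\E\sum_{j\neq l}k_r(\lambda_j)k_r(\lambda_l)\leq N(N-1).
\end{equation}
\end{proposition}

\begin{proof}
Let $F=k_r(U)=(1-rU)^{-1}+(1-rU^*)^{-1}-1$, which is positive definite. The sum
in \eqref{eq:minami} equals
\begin{equation}
(\tr F)^2-\tr F^2=2\sum_{|T|=2}\det F_{TT},
\end{equation}
where $F_{TT}$ is the principal submatrix on the pair of sites $T$. It suffices
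to show that $\E\det F_{TT}\leq1$.

Let $T'$ be the complement of $T$. By the Schur complement formula,
$((1-rU)^{-1})_{TT}=(1-D_TA)^{-1}$, where $D_T=\diag(d_m)_{m\in T}$ and
\begin{equation}
A=rS_{TT}+r^2S_{TT'}(1-rU_{T'T'})^{-1}U_{T'T}.
\end{equation}
The matrix $A$ does not depend on $D_T$. It follows that
\begin{equation}
F_{TT}=(1-A^*D_T^*)^{-1}(1-A^*A)(1-D_TA)^{-1}.
\end{equation}
Thus $\|A\|<1$, and $\det F_{TT}=\det(1-A^*A)\,|\det(1-D_TA)|^{-2}$.

Let $e_\alpha$, $\alpha\in\mathbb Z_{\geq0}^2$, be the orthonormal monomial
basis of the symmetric powers of $\mathbb C^T$. Then
\begin{equation}
\frac1{\det(1-D_TA)}=\sum_{n\geq0}\tr\Sym^n(D_TA)
=\sum_\alpha d^\alpha\,\langle(\Sym^{|\alpha|}A)e_\alpha,e_\alpha\rangle .
\end{equation}
By Parseval's identity, the average of $|\det(1-D_TA)|^{-2}$ over $D_T$ is
\begin{equation}
\sum_\alpha|\langle(\Sym^{|\alpha|}A)e_\alpha,e_\alpha\rangle|^2
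\leq\sum_{n\geq0}\tr\Sym^n(A^*A)=\frac1{\det(1-A^*A)} .
\end{equation}
This gives the required bound.
\end{proof}

Define the form factor by $K(n)=N^{-1}\E|\tr U^n|^2$.

\begin{lemma}\label{lem:bounds}
For $0<L\leq N/2$,
\begin{equation}\label{eq:bounds}
\E\,\cnt(L)(\cnt(L)-1)\ll L^2,\qquad \Sigma^2(L)\ll L .
\end{equation}
The spectrum of $U$ is almost surely simple.
\end{lemma}

\begin{proof}
Take $r=1-L/N$. For $|\theta|\leq\pi L/N$ we have
$k_r(\rme^{\rmi\theta})\geq N/(11L)$, so the first bound follows from
proposition \ref{prop:minami}. Covering the circle by at most $N/L+1$ arcs, we
see that a multiple eigenvalue has probability $\ll NL$. Letting $L\to0$ proves
simplicity.

By rotation invariance, the left-hand side of \eqref{eq:minami} equals
\begin{equation}
N(N-1)+2N\sum_{n\geq1}r^{2n}(K(n)-1).
\end{equation}
Hence $\sum_{n\geq1}r^{2n}K(n)\leq\sum_{n\geq1}r^{2n}$. Choosing $r^2=1-1/(2M)$
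gives $\sum_{n\leq M}K(n)\leq4M$ for all $M\geq1$. Expanding the indicator
function of an arc in a Fourier series, we also have
\begin{equation}
\Sigma^2(L)=\frac{2N}{\pi^2}\sum_{n\geq1}\frac{K(n)}{n^2}\sin^2\frac{\pi nL}N
\ll\frac{L^2}N\sum_{n\leq N/L}K(n)+N\sum_{n>N/L}\frac{K(n)}{n^2}.
\end{equation}
Both terms are $\ll L$, the second by partial summation.
\end{proof}

\subsection{Proof of theorem \ref{thm:sum}}

By \eqref{eq:weights}, we have $\Prob_m$-almost surely
\begin{equation}\label{eq:logs}
-\log|u(m)|^2=\log|P'(\lambda)|-\log|P_m(\lambda)| .
\end{equation}
The left-hand side is integrable, because $t\log t$ is bounded on $[0,1]$. The
polynomial $P_m$ does not involve $d_m$. So lemmas \ref{lem:average} and
\ref{lem:jensen} show that the last term is integrable, with
\begin{equation}
\E_m\log|P_m(\lambda)|=\E\int\log|\det(\lambda-U_m)|\,\rmd\sigma(\lambda)=0 .
\end{equation}
Take the expectation of \eqref{eq:logs} and sum over $m$. By \eqref{eq:unroot},
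\begin{equation}
N\ent=\E\sum_j\log|P'(\lambda_j)|=\E\sum_{j\neq k}\log|\lambda_j-\lambda_k| .
\end{equation}
This is the first equality in \eqref{eq:sum}.

For the second, let $\theta_{jk}\in[0,\pi]$ be the angle between $\lambda_j$ and
$\lambda_k$. Then $\log|\lambda_j-\lambda_k|=h(\theta_{jk})$, where
\begin{equation}\label{eq:h}
h(\theta)=\log\Big(2\sin\frac\theta2\Big).
\end{equation}
Since $h'(\pi)=0$ and $h''(\theta)=-1/(4\sin^2(\theta/2))$, Taylor's formula
gives
\begin{equation}
h(\theta)=\log2-\int_0^\pi\frac{(\ell-\theta)_+}{4\sin^2(\ell/2)}\,\rmd\ell,
\qquad 0<\theta\leq\pi .
\end{equation}
A uniformly rotated arc of length $\ell\leq\pi$ contains two given points at
angle $\theta$ with probability $(\ell-\theta)_+/2\pi$. Putting $\ell=2\pi L/N$
and using Tonelli's theorem, we obtain
\begin{equation}\label{eq:energy}
\E\sum_{j\neq k}h(\theta_{jk})=N(N-1)\log2-\frac{\pi^2}N\int_0^{N/2}
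\frac{\E\,\cnt(L)(\cnt(L)-1)}{\sin^2(\pi L/N)}\,\rmd L .
\end{equation}
The same formula holds for $N$ independent uniform points, for which the
left-hand side is zero. In both cases $\E\,\cnt(\cnt-1)$ is the variance of
$\cnt$ plus $L^2-L$. Subtracting the two versions of \eqref{eq:energy}
completes the proof. \qed

\subsection{Proof of corollary \ref{cor:BG}}

By lemma \ref{lem:bounds},
\begin{equation}
\Sigma_0^2(L)-\Sigma^2(L)=L^2(1-1/N)-\E\,\cnt(L)(\cnt(L)-1)=\Ord(L^2).
\end{equation}
So the range $L\leq1$ contributes $\Ord(1)$ to \eqref{eq:sum}. On the range
$1\leq L\leq N/2$ we use
\begin{equation}
\frac{\pi^2}{N^2\sin^2(\pi L/N)}=\frac1{L^2}+\Ord(N^{-2}).
\end{equation}
The error term contributes $\Ord(1)$, since both variances are $\ll L$. Finally
$\int_1^{N/2}\Sigma_0^2(L)L^{-2}\,\rmd L=\log N+\Ord(1)$. This proves
\eqref{eq:cor}, and with it the statement about $\bar\chi$.

Suppose now that the sequence has compressibility $\chi$, and let
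$\varepsilon>0$. There is an $A$ such that $|\Sigma^2(L)/L-\chi|<\varepsilon$
whenever $A\leq L\leq N/A$. The remaining values of $L$ contribute
$\Ord(\log A)$ to the integral in \eqref{eq:cor}, by \eqref{eq:bounds}. Hence
$\bar\chi=\chi$. \qed

\begin{remark}\label{rem:blocks}
Let $N=M^2$, and let $S$ be the direct sum of $M$ cyclic shifts of size $M$.
Each eigenvector is evenly spread over $M$ sites, so $D_1=\frac12$. The
spectrum consists of $M$ independently rotated regular $M$-gons, so
$\Sigma^2(L)=L(1-L/M)$ for $L\leq M$. At fixed $L$ the limiting variance is
therefore $L$, which would suggest $\chi=1$. For $L\geq M$, however,
$\Sigma^2(L)\leq M/4$, and so $\bar\chi=\frac12$, as corollary \ref{cor:BG}
requires.
\end{remark}

\begin{remark}
The eigenvectors also determine the form factor scale by scale. For $0<r<1$,
\begin{equation}
\sum_{n\geq1}\frac{r^n}nK(n)=\frac1N\sum_{m=1}^N
\E_m\log\big|\big((1-r\bar\lambda U)^{-1}\big)_{mm}\big| .
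\end{equation}
Indeed, the matrix entry is $\det(1-r\bar\lambda U_m)/\det(1-r\bar\lambda U)$.
The logarithm of the modulus of the numerator has mean zero, as above, while
$-\sum_j\log|\det(1-r\bar\lambda_jU)|=\sum_{n\geq1}r^n|\tr U^n|^2/n$.
\end{remark}

\section{Application to the Ruijsenaars--Schneider ensemble}\label{sec:RS}

Let $0<a<1$ and $y=\pi a/N$. Choose angles $q_1<\cdots<q_N<q_1+2\pi$ whose $N$
cyclic gaps are uniformly distributed on the simplex
\begin{equation}\label{eq:simplex}
\{g_1+\cdots+g_N=2\pi,\quad g_n\geq2y\}.
\end{equation}
Define
\begin{equation}
S_{mn}=\frac{W_m^+W_n^-\sin y}{\sin(\frac12(q_m-q_n)+y)},\qquad
W_m^\pm=\prod_{k\neq m}
\left(\frac{\sin(\frac12(q_m-q_k)\pm y)}{\sin\frac12(q_m-q_k)}\right)^{1/2}.
\end{equation}
Up to a constant phase and conjugation by a diagonal unitary matrix, $U=DS$ is
the Lax matrix of the compactified Ruijsenaars--Schneider system, sampled from
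the Liouville measure \cite{BGS09,BGS11}. We use the following consequence of
the self-duality of that system, which is due to Ruijsenaars \cite{Rui}; see
also \cite{FK,BGS11}.

\begin{theorem}\label{thm:Rui}
The matrix $S$ is unitary. The cyclic gaps between the eigenphases of $U$,
listed from a randomly chosen eigenphase, are uniformly distributed on the
simplex \eqref{eq:simplex}.
\end{theorem}

The gaps of the $q_m$ and the gaps of the eigenphases are the moment maps of
two torus actions on $\mathbb{CP}^{N-1}$, and the duality exchanges them.

\begin{proof}[Proof of proposition \ref{prop:RS}]
By theorem \ref{thm:Rui}, the angle from an eigenvalue to its $k$th successor is
distributed as
\begin{equation}
\vartheta_k=\frac{2\pi k}N+2\pi(1-a)\Big(B_k-\frac kN\Big),
\end{equation}
where $B_k$ has the beta distribution with parameters $k$ and $N-k$. By theorem
\ref{thm:sum}, $\ent=\sum_{k=1}^{N-1}\E\,h(\vartheta_k)$, with $h$ as in
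\eqref{eq:h}. The terms $k$ and $N-k$ are equal.

Let $k\leq N/2$. Then $\vartheta_k$ lies in $[2\pi ak/N,\,2\pi-\pi a]$, and on
this interval $|h'''|\ll_a(N/k)^3$. The variable $B_k$ has mean $k/N$, variance
$k(N-k)/(N^2(N+1))$, and third absolute central moment $\ll k^{3/2}N^{-3}$.
Taylor expansion about $2\pi k/N$ gives
\begin{equation}
\E\,h(\vartheta_k)=h\Big(\frac{2\pi k}N\Big)-\frac{(1-a)^2}{2k}
+\Ord_a\big(N^{-1}+k^{-3/2}\big).
\end{equation}
Since $\sum_{k=1}^{N-1}h(2\pi k/N)=\log N$, summing over $k$ gives
$\ent=(1-(1-a)^2)\log N+\Ord_a(1)$.
\end{proof}

The numerical work in \cite{BG} uses equally spaced $q_m$. Corollary
\ref{cor:BG} applies to that variant too, but we do not evaluate $D_1$ for it.

\section{Application to barrier billiards}\label{sec:barrier}

After reduction by symmetry, a barrier billiard is a rectangle in which the
boundary condition on one side changes at a point from Dirichlet to Neumann. If
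the rectangle has width $\pi/2$ and the wavenumber is $\kappa$, the propagating
modes have longitudinal momenta
\begin{equation}\label{eq:momenta}
p_n=\sqrt{\kappa^2-n^2},\qquad 1\leq n\leq N,\qquad N<\kappa\leq N+1 .
\end{equation}
Even and odd $n$ belong to opposite sides of the junction. Bogomolny
\cite{Bog1} showed that the scattering matrix of the junction is, up to phases,
\begin{equation}\label{eq:Sbar}
S_{mn}=\frac{b_mb_n}{x_m+x_n},\qquad
b_m^2=2x_m\prod_{n\neq m}\frac{x_m+x_n}{x_m-x_n}>0,
\end{equation}
where $x_n=(-1)^{n+1}p_n$ and $b_m>0$. The \emph{barrier billiard ensemble} is
$U=DS$. The random phases stand for those acquired along the rectangle.

\subsection{Eigenvectors as polynomials}

We will need \eqref{eq:Sbar} for other sets of momenta as well. So let $T$ be
any finite set of integers, labelling a strictly decreasing sequence of positive
numbers $p_n$. Let $x_n=\pm p_n$, with signs that alternate along $T$ and begin
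with $+$. Define $b$ and $S$ by \eqref{eq:Sbar}, and put
\begin{equation}
w_n=\Big(2p_n\prod_{k\in T\setminus\{n\}}|p_n^2-p_k^2|\Big)^{-1},\qquad
\Delta_T=\prod_{i<j}|x_i-x_j| .
\end{equation}
Comparing terms of order $1/s$ in
$\prod_n\frac{s+x_n}{s-x_n}=1+\sum_n\frac{b_n^2}{s-x_n}$ shows that
\begin{equation}\label{eq:normb}
\|b\|^2=2\sum_nx_n\leq2\max_np_n .
\end{equation}

Let $\Pi(s)=\prod_n(s+x_n)$, $c_n=b_n/\Pi(x_n)$ and $\epsilon=(-1)^{|T|-1}$.
Then $b_n^2=\epsilon\,\Pi(x_n)/\Pi'(-x_n)$, and hence $c_n^2=w_n$. We identify a
polynomial $Q$ of degree less than $|T|$ with the vector
\begin{equation}\label{eq:uQ}
u(n)=c_nQ(-x_n).
\end{equation}
Lagrange interpolation at the points $-x_n$ gives
\begin{equation}
Q(s)=\epsilon\,\Pi(s)\sum_n\frac{b_nu(n)}{s+x_n}.
\end{equation}
Therefore the coefficient of $s^{|T|-1}$ in $Q$ is $\epsilon\langle u,b\rangle$,
and
\begin{equation}\label{eq:SQ}
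(Su)(n)=\epsilon\,c_nQ(x_n).
\end{equation}

This also shows that $S$ is orthogonal. For real $Q$ we can write
$Q(s)^2-Q(-s)^2=s\,q(s^2)$ with $\deg q\leq|T|-2$, and so
\begin{equation}
\|Su\|^2-\|u\|^2=\sum_nw_nx_nq(p_n^2)
=\frac12\sum_n\frac{q(p_n^2)}{\prod_{k\neq n}(p_n^2-p_k^2)}=0 .
\end{equation}

The point of the next lemma is that the polynomial $Q_R$ does not depend on
where the root is placed.

\begin{lemma}\label{lem:poly}
Let $R$ label a finite set of momenta, and let $\mu_n$, $n\in R$, be independent
and uniform on the unit circle. Almost surely there is a unique monic polynomial
$Q_R$ of degree $|R|$ such that
\begin{equation}\label{eq:interp}
Q_R(p_n)=\mu_nQ_R(-p_n),\qquad n\in R .
\end{equation}
Let $T=R\cup\{m\}$ be obtained by adding any further momentum $p_m$, and put
$Z=\sum_{n\in T}w_n|Q_R(p_n)|^2$.
\begin{enumerate}
\item[(a)] Under the law rooted at $m$ for the ensemble belonging to $T$, the
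variables $|u(n)|^2$, $n\in T$, and $|\langle u,b\rangle|^2$ have the same joint
law as $w_n|Q_R(p_n)|^2/Z$, $n\in T$, and $1/Z$.
\item[(b)] With $i$ and $j$ running over $T$,
\begin{equation}\label{eq:mahler}
\E\log\big(w_m|Q_R(p_m)|^2\big)
=-\log b_m^2+2\sum_{i<m<j}\log\left|\frac{x_i-x_j}{x_i+x_j}\right| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $p_n$ by $-p_n$ in \eqref{eq:interp} amounts to replacing $\mu_n$ by
$\bar\mu_n$ and multiplying the equation by a phase. We may therefore attach
any signs to the momenta, without changing the law of $Q_R$ or that of the
modulus of the determinant of the system.

First use the alternating signs of $R$. By \eqref{eq:uQ} and \eqref{eq:SQ}
applied to $R$, the map
\begin{equation}\label{eq:map}
Q\mapsto\big(Q(x_n)-\mu_nQ(-x_n)\big)_{n\in R},
\end{equation}
on polynomials of degree less than $|R|$, has a determinant of modulus
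$\Delta_R|\det(\diag(\mu)\mp S^{(R)})|$ in the monomial basis. Here $S^{(R)}$ is
the matrix \eqref{eq:Sbar} of $R$. By lemma \ref{lem:jensen} this modulus is
almost surely non-zero, and its logarithm has mean $\log\Delta_R$. Hence $Q_R$
exists and is unique, and every solution of degree at most $|R|$ is a multiple
of it.

From now on use the signs of $T$. By \eqref{eq:uQ} and \eqref{eq:SQ}, the
equation $DSu=\lambda u$ says that
$Q(x_n)=\epsilon\lambda\bar d_n\,Q(-x_n)$ for all $n\in T$. By lemma
\ref{lem:average}, the numbers $\epsilon\lambda\bar d_n$, $n\in R$, are
independent and uniform under $\Prob_m$. So the polynomial of $u$ is a multiple
of a copy of $Q_R$. We have $|Q_R(p_n)|=|Q_R(-p_n)|$ for $n\in R$ by
\eqref{eq:interp}, and then also for $n=m$ because $S$ is orthogonal.
Normalising $u$ gives (a).

For (b), extend the map \eqref{eq:map} to polynomials of degree at most $|R|$,
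and add the component $Q(-x_m)$. By Cramer's rule, $|Q_R(-x_m)|$ is the modulus
of the determinant of the extended map, divided by that of the original map. By
\eqref{eq:uQ} and \eqref{eq:SQ}, the former is
$\Delta_T|\det(\diag(\mu)-\epsilon S_{RR})|$, where $S_{RR}$ is a principal
submatrix of $S$. Lemma \ref{lem:jensen} now gives
\begin{equation}
\E\log|Q_R(p_m)|=\log\frac{\Delta_T}{\Delta_R}.
\end{equation}
The signs of $R$ are those of $T$, reversed for the labels greater than $m$.
Hence
\begin{equation}
\frac{\Delta_T}{\Delta_R}=\prod_{n\neq m}|x_m-x_n|
\prod_{i<m<j}\left|\frac{x_i-x_j}{x_i+x_j}\right| .
\end{equation}
Since $w_m\prod_{n\neq m}|x_m-x_n|^2=b_m^{-2}$, this proves \eqref{eq:mahler}.
\end{proof}

\subsection{Proof of theorem \ref{thm:barrier}}

Take $T=\{1,\ldots,N\}$ with the momenta \eqref{eq:momenta}, and let $N$ be
large. Put $\ent_m=-\E_m\log|u(m)|^2$. This is the mean entropy of the
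probability vector $(|u_j(m)|^2)_j$, so $0\leq\ent_m\leq\log N$. Let $B$ be the
set of $m$ with $N/\log N\leq m\leq N-N/\log N$. By \eqref{eq:unroot},
\begin{equation}\label{eq:bulk}
\ent=\frac1{|B|}\sum_{m\in B}\ent_m+\Ord(1).
\end{equation}
In appendix \ref{app:A} we prove that, uniformly for $m\in B$,
\begin{align}
\log b_m^2&=\Ord(\log\log N),\label{eq:est1}\\
\sum_{i<m<j}\log\left|\frac{x_i-x_j}{x_i+x_j}\right|
&=-\frac14\log N+\Ord(\log\log N).\label{eq:est2}
\end{align}
Apply lemma \ref{lem:poly} with $R=T\setminus\{m\}$, and write $Z_m$ for $Z$.
We obtain
\begin{equation}\label{eq:Hm}
\ent_m=\E\log Z_m-\E\log\big(w_m|Q_R(p_m)|^2\big)
=\E\log Z_m+\frac12\log N+\Ord(\log\log N).
\end{equation}
It remains to bound $\E\log Z_m$ from both sides.

For the lower bound, lemma \ref{lem:poly}(a), \eqref{eq:unroot} and
\eqref{eq:normb} give
\begin{equation}
\sum_{m=1}^N\E\,Z_m^{-1}=\E\sum_j|\langle u_j,b\rangle|^2=\|b\|^2\leq2\kappa .
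\end{equation}
By Jensen's inequality,
\begin{equation}\label{eq:lower}
\frac1{|B|}\sum_{m\in B}\E\log Z_m\geq-\log\frac{2\kappa}{|B|}\geq-\log3 .
\end{equation}

For the upper bound, fix $m\in B$. We have $p_m\geq N/\sqrt{\log N}$, so
\eqref{eq:est1} gives $|S_{mm}|=b_m^2/(2p_m)\leq\frac12$. The equation
$|u(m)|=|(Su)(m)|$ then implies $|u(m)|^2\leq4\sum_{n\neq m}|u(n)|^2$. By lemma
\ref{lem:poly}(a),
\begin{equation}\label{eq:Zprime}
Z_m\leq5\sum_{n\in R}w_n|Q_R(p_n)|^2 .
\end{equation}

We now move the root to a fictitious mode. Let $p_0=2\kappa$ and
$T'=R\cup\{0\}$, and mark the quantities belonging to $T'$ with a prime. Put
\begin{equation}
Y_n=\frac{w_n'|Q_R(p_n)|^2}{w_0'|Q_R(p_0)|^2},\qquad n\in R .
\end{equation}
Lemma \ref{lem:poly}(a), applied to $T'$ with root $0$, gives
\begin{equation}\label{eq:Kac}
\E\,Y_n=\E_0'\frac{|u(n)|^2}{|u(0)|^2}\leq\E'\sum_j|u_j(n)|^2=1 .
\end{equation}
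The two sets of weights are related by
\begin{equation}
\frac{w_n}{w_n'}=\frac{p_0^2-p_n^2}{|n^2-m^2|}\leq\frac{4\kappa^2}{m|n-m|}.
\end{equation}
So \eqref{eq:Zprime} becomes
\begin{equation}
Z_m\leq20\,w_0'|Q_R(p_0)|^2\;\frac{\kappa^2}m\sum_{n\in R}\frac{Y_n}{|n-m|}.
\end{equation}
Take logarithms and expectations. For the factor $w_0'|Q_R(p_0)|^2$ we use lemma
\ref{lem:poly}(b), in which the double sum is empty because $0$ is the first
label of $T'$. For the sum we use Jensen's inequality and \eqref{eq:Kac}. As
$m\geq N/\log N$, the result is
\begin{equation}
\E\log Z_m\leq-\log(b_0')^2+\log\big(N\log^2N\big)+\Ord(1).
\end{equation}
By \eqref{eq:Sbar}, $\log((b_0')^2/2p_0)$ is an alternating sum of the numbers
$\log\frac{p_0+p_n}{p_0-p_n}$, $n\in R$. These are decreasing and lie in
$[0,\log3]$. Hence $(b_0')^2\geq2p_0/3\geq N$, and
\begin{equation}\label{eq:upper}
\E\log Z_m\leq2\log\log N+\Ord(1).
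\end{equation}
Combining \eqref{eq:bulk}, \eqref{eq:Hm}, \eqref{eq:lower} and \eqref{eq:upper}
gives $\ent=\frac12\log N+\Ord(\log\log N)$. Thus $D_1=\frac12$, and corollary
\ref{cor:BG} gives $\bar\chi=\frac12$. \qed

\appendix
\section{Alternating sums of logarithms}\label{app:A}

Here we prove \eqref{eq:est1} and \eqref{eq:est2}. Let $(\alpha_i)$ and
$(\beta_j)$ be finite monotone sequences in $[0,1]$ with all
$\alpha_i+\beta_j>0$. Put
\begin{equation}
G_\alpha(t)=\sum_i(-1)^i\rme^{-\alpha_it},\qquad G(t)=G_\alpha(t)G_\beta(t).
\end{equation}
From $\log x=\int_0^\infty(\rme^{-t}-\rme^{-xt})\,\rmd t/t$ we get
\begin{equation}\label{eq:frullani}
\sum_{i,j}(-1)^{i+j}\log(\alpha_i+\beta_j)
=\int_0^\infty\big(\rme^{-t}G(0)-G(t)\big)\frac{\rmd t}t .
\end{equation}
An alternating sum of monotone non-negative terms is bounded in modulus by its
largest term. Therefore
\begin{equation}\label{eq:alt}
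|G_\alpha(t)|\leq\rme^{-t\min\alpha_i},\qquad |G_\alpha(t)-G_\alpha(0)|\leq t .
\end{equation}
In particular, the range $t\leq1$ contributes $\Ord(1)$ to \eqref{eq:frullani}.
One of the sequences may consist of a single term, so this covers single sums
too.

\begin{lemma}\label{lem:A1}
If $\alpha_i+\beta_j\geq\delta$ for all $i,j$, where $0<\delta\leq1$, then the
sum \eqref{eq:frullani} is $\Ord(1+\log(1/\delta))$.
\end{lemma}

\begin{proof}
By \eqref{eq:alt}, the integrand is at most $(\rme^{-t}+\rme^{-\delta t})/t$ in
modulus for $t\geq1$.
\end{proof}

\begin{lemma}\label{lem:A2}
If $N/(2\log N)\leq I,J\leq N$ and $N<\kappa\leq N+1$, then
\begin{align}
\sum_{i=1}^I(-1)^i\log\frac i\kappa&=\frac12\log N+\Ord(\log\log N),\\
\sum_{i=1}^I\sum_{j=1}^J(-1)^{i+j}\log\frac{i+j}\kappa
&=-\frac14\log N+\Ord(\log\log N).
\end{align}
\end{lemma}

\begin{proof}
For $\alpha_i=i/\kappa$, $1\leq i\leq I$, we have
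\begin{equation}
G_\alpha(t)=-\frac{1-(-1)^I\rme^{-It/\kappa}}{1+\rme^{t/\kappa}} .
\end{equation}
For the single sum take $G_\beta=1$, corresponding to the one term $\beta_0=0$.
For the double sum take $\beta_j=j/\kappa$. By \eqref{eq:alt}, the range
$t\leq\log N$ contributes $\Ord(\log\log N)$ to \eqref{eq:frullani}. On the
range $t\geq\log N$, the terms containing $\rme^{-t}$, $\rme^{-It/\kappa}$ or
$\rme^{-Jt/\kappa}$ contribute $\Ord(1)$. What remains is
\begin{equation}
(-1)^{k+1}\int_{\log N}^\infty\frac{\rmd t}{t(1+\rme^{t/\kappa})^k}
=\frac{(-1)^{k+1}}{2^k}\log\frac\kappa{\log N}+\Ord(1),
\end{equation}
with $k=1$ for the single sum and $k=2$ for the double sum.
\end{proof}

\begin{proof}[Proof of \eqref{eq:est1} and \eqref{eq:est2}]
Since $|p_i^2-p_j^2|=(i+j)|i-j|$, we have for $i\neq j$
\begin{equation}\label{eq:split}
\log\left|\frac{x_i-x_j}{x_i+x_j}\right|
=(-1)^{i+j}\left(\log\frac{|i-j|}\kappa+\log\frac{i+j}\kappa
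-2\log\frac{p_i+p_j}\kappa\right).
\end{equation}
We sum this over three ranges: $i<m<j$, then $i=m<j$, and then $i<m=j$. In each
range $i+j\geq m\geq N/\log N$ and $p_i+p_j\geq p_m\geq N/\sqrt{\log N}$. By
lemma \ref{lem:A1}, the last two terms of \eqref{eq:split} therefore contribute
$\Ord(\log\log N)$.

The first term is evaluated by lemma \ref{lem:A2}, after measuring $i$ and $j$
from $m$. The first range gives \eqref{eq:est2}. The other two ranges each give
$\frac12\log N+\Ord(\log\log N)$, so by \eqref{eq:Sbar}
\begin{equation}
\log\frac{b_m^2}{2p_m}=-\log N+\Ord(\log\log N).
\end{equation}
Since $\log p_m=\log N+\Ord(\log\log N)$, this proves \eqref{eq:est1}.
\end{proof}

\end{document}
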